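# The Pion Form Factor at Three Loops in the Effective Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the pion vector form factor to three loops in two-flavour chiral perturbation theory, for arbitrary pion mass, up to the three subtraction constants that chiral symmetry leaves free. The new ingredient is the four-pion cut, which gives the first correction to Watson's theorem. We reduce it to an explicit integral and evaluate it in closed form at threshold and in the chiral limit. In the chiral limit all three-loop logarithms follow analytically. Including the $\rho$ resonance, we obtain an analytic resummation which raises the chiral accuracy of the Guerrero–Pich formula from one loop to three.

## 1. Introduction

Hadronic matrix elements of the quark currents govern $\tau$ decays and $e^+e^-$ annihilation. At low energies they can be calculated in chiral perturbation theory (ChPT) [1]. To reach the resonance region the chiral series must be resummed, and a resummation is under theoretical control only up to the order at which it has been matched.

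The standard test case is the pion form factor,

$$
\langle\pi^0\pi^-|\bar d\gamma^\mu u|0\rangle=\sqrt2\,F(s)\,(p_{\pi^-}-p_{\pi^0})^\mu ,\qquad s=q^2=(p_{\pi^-}+p_{\pi^0})^2 . \tag{1}
$$

Guerrero and Pich [2] wrote it as a $\rho$ propagator times the exponential of the one-loop chiral logarithm. Their formula is exact at one loop. At two loops it has the right leading logarithm in the chiral limit, but not the subleading one [3].

The chiral expansion of $F(s)$ has stood at two loops since the 1990s [4]. Beyond that order only particular logarithms have been obtained [5–7]. Elastic unitarity is no longer sufficient there, because four-pion intermediate states contribute.

Our aim is to complete the third order, $O(p^8)$, and to build it into the resummed form factor. We work in the isospin limit, with

$$m=m_\pi,\qquad f=f_\pi\simeq92.2\ \text{MeV},\qquad \sigma=\sqrt{1-4m^2/s}.$$

The $n$-loop order, counterterms included, is counted as $f^{-2n}$.

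## 2. Effective Lagrangian Results

The four-pion cut requires two known tree amplitudes [8]. They are simplest in the square-root parametrization,

$$
\mathcal L=\frac{(\partial\pi)^2-m^2\pi^2}{2}+\frac{(\partial\pi^2)^2-m^2\pi^4}{8f^2}+\frac{2\pi^2(\partial\pi^2)^2-m^2\pi^6}{16f^4}+\cdots , \tag{2}
$$

where $\pi^2=\pi^i\pi^i$ and the vector current is exactly $\epsilon^{ijk}\pi^j\partial_\mu\pi^k$.

Let $p_1,\dots,p_4$ be the intermediate momenta, and $k_1=-p_5$, $k_2=-p_6$ the final ones. Three-vectors refer to the centre-of-mass frame, with $\mathbf k=\mathbf k_1$. Define

$$
w_{ij}=(p_i+p_j)^2-m^2,\qquad w_{ijk}=(p_i+p_j+p_k)^2-m^2,\qquad D_i=s-2q\cdot p_i .
$$

The four-pion vertex is $f^{-2}\delta^{i_1i_2}\delta^{i_3i_4}w_{12}$ plus two permutations, also off shell. The six-pion amplitude is a sum over 15 flavour pairings, in which the coefficient of $f^{-4}\delta^{i_1i_2}\delta^{i_3i_4}\delta^{i_5i_6}$ is

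$$
\mathcal A(12,34,56)=w_{12}+w_{34}+w_{56}-\Big[w_{12}w_{34}\Big(\frac1{w_{125}}+\frac1{w_{126}}\Big)+\text{2 cyclic terms}\Big]. \tag{3}
$$

We normalize the spatial current so that its two-pion matrix element is $2\mathbf k\,\epsilon^{i\,i_5i_6}F(s)$. Its four-pion matrix element is then the sum of the 12 distinct relabellings of

$$
-\frac{2}{f^2}\,\epsilon^{i\,i_1i_2}\delta^{i_3i_4}\,w_{34}\,\frac{\mathbf p_1}{D_1}. \tag{4}
$$

For the elastic cut we use the $I=J=1$ partial wave $T=T^{(1)}+T^{(2)}+T^{(3)}$ of the $\pi\pi$ amplitude, which is known analytically through two loops for any $m$ [9]. Since $\sigma\,\mathrm{Re}\,T=\sin\delta\cos\delta$, the successive orders of the phase shift are

$$
\delta_1=\frac{s\sigma^3}{96\pi f^2},\qquad \delta_2=\sigma\,\mathrm{Re}\,T^{(2)},\qquad \delta_3=\sigma\,\mathrm{Re}\,T^{(3)}+\tfrac23\delta_1^3 . \tag{5}
$$

## 3. Unitarity Constraints

G-parity excludes an odd number of intermediate pions. By Eqs. (3) and (4), four pions contribute to $\mathrm{Im}\,F$ a term $\Delta$ of order $f^{-6}$. The $\pi\pi$ inelasticity starts at $f^{-8}$, and the six-pion cut at $f^{-10}$. Therefore

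$$
\mathrm{Im}\,F=e^{-i\delta}\sin\delta\;F+\Delta+O(f^{-8}).
$$

Writing $F=|F|e^{i\phi}$, this becomes $|F|e^{-i\delta}\sin(\phi-\delta)=\Delta+O(f^{-8})$. The three-loop phase of the form factor is thus

$$
\phi_\chi=\delta_1+\delta_2+\delta_3+\Delta . \tag{6}
$$

Through this order, each term of $\ln F$ is analytic in the cut plane, vanishes at $s=0$, and grows at most as $s^3$ times logarithms. Hence it has the Omnès form [10]

$$
F(s)=\exp\Big\{\sum_{k=1}^3\alpha_ks^k+\frac{s^4}{\pi}\int_{4m^2}^\infty\frac{dz}{z^4}\,\frac{\phi_\chi(z)}{z-s-i\epsilon}\Big\}+O(f^{-8}). \tag{7}
$$

Each $\alpha_k$ contains a free counterterm. At fixed $m$, the only missing piece of the three-loop prediction is $\Delta$.

Unitarity equates $4\mathbf k\,\epsilon^{i\,i_5i_6}\Delta$ with $\frac1{4!}\int d\Phi_4$ of the current times the six-pion amplitude, summed over flavours. The 12 terms in Eq. (4) contribute equally. When the displayed term is contracted with the amplitude, the five pairings containing $(12)$ or $(56)$ vanish. The other ten give $\mathcal B-(5\leftrightarrow6)$, where, after using $3\leftrightarrow4$,

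$$
\mathcal B=3\mathcal A(15,26,34)+2\mathcal A(15,23,46)+2\mathcal A(13,45,26).
$$

The exchange $5\leftrightarrow6$ reverses $\mathbf k$. Projecting on $\mathbf k$, with $\mathbf k^2=s\sigma^2/4$, we get

$$
\Delta=-\frac1{2s\sigma^2f^6}\int d\Phi_4\;\psi\,w_{34}\,\mathcal B,\qquad \psi=\frac{4\mathbf k\cdot\mathbf p_1}{D_1}=\frac{2w_{15}+s-2m^2}{D_1}-1. \tag{8}
$$

## 4. The Four-Pion Cut

With $\tau_j=-w_{1j5}$ and $\bar\tau_j=-w_{1j6}$, the three amplitudes in $\mathcal B$ are

$$
\begin{aligned}
\mathcal A(15,26,34)={}&w_{15}+w_{26}+w_{34}+w_{15}w_{26}\big(\tfrac1{\tau_3}+\tfrac1{\tau_4}\big)+w_{15}w_{34}\big(\tfrac1{\tau_2}-\tfrac1{D_1}\big)+w_{26}w_{34}\big(\tfrac1{\bar\tau_2}-\tfrac1{D_2}\big),\\
\mathcal A(15,23,46)={}&w_{15}+w_{23}+w_{46}+w_{15}w_{46}\big(\tfrac1{\tau_2}+\tfrac1{\tau_3}\big)+w_{15}w_{23}\big(\tfrac1{\tau_4}-\tfrac1{D_1}\big)+w_{23}w_{46}\big(\tfrac1{\bar\tau_4}-\tfrac1{D_4}\big),\\
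\mathcal A(13,45,26)={}&w_{13}+w_{45}+w_{26}+w_{45}w_{26}\big(\tfrac1{\tau_4}+\tfrac1{\bar\tau_2}\big)+w_{13}w_{45}\big(\tfrac1{\bar\tau_3}-\tfrac1{D_4}\big)+w_{13}w_{26}\big(\tfrac1{\tau_3}-\tfrac1{D_2}\big).
\end{aligned}
$$

The weight $\psi\,d\Phi_4$ is symmetric in $2,3,4$ and odd under $5\leftrightarrow6$. We can therefore turn every denominator into $D\equiv D_1$, $\bar D\equiv D_2$ or $\tau\equiv\tau_2$. Terms independent of $\mathbf k$ drop out. Setting $W=w_{34}$, $\omega=w_{15}$ and $\bar\omega=w_{25}$, we find

$$
w_{34}\mathcal B\to5W(\omega-\bar\omega)-\frac{\omega W(3W+2w_{23})}{D}+\frac{\bar\omega\,[3W^2+2W(w_{13}+w_{23})-2w_{13}w_{23}]}{\bar D}+\frac{\mathcal N_0}{\tau},
$$

$$
\mathcal N_0=(\omega-\bar\omega)W(3W+2w_{23}+2w_{46})+6\omega w_{24}w_{36}+2w_{46}(\omega w_{24}+\bar\omega w_{23})+2w_{12}w_{24}(w_{36}-w_{46}). \tag{9}
$$

The relative momentum $n=p_3-p_4$ now appears only in numerators. Let $R=p_3+p_4$, $b=R^2$ and $a=(p_1+p_2)^2$. Then

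$$
w_{23},\,w_{24}=g\pm p_2\cdot n,\qquad w_{13}=\bar g+p_1\cdot n,\qquad w_{46},\,w_{36}=h\pm k_2\cdot n,
$$

$$
g=m^2+\tfrac12(D-b),\qquad\bar g=m^2+\tfrac12(\bar D-b),\qquad h=m^2-\tfrac12(b+\tau).
$$

The angular average $\langle n^\mu n^\nu\rangle=-\frac13(b-4m^2)(g^{\mu\nu}-R^\mu R^\nu/b)$ gives

$$
\begin{aligned}
C&=\langle(p_2\cdot n)(k_2\cdot n)\rangle=\frac{b-4m^2}{6}\Big[\omega-m^2+\frac{b+\tau-D}2+\frac{D\tau}{2b}\Big],\\
\bar C&=\langle(p_1\cdot n)(p_2\cdot n)\rangle=\frac{b-4m^2}{6}\Big[\frac{(D-b)(\bar D-b)}{2b}+2m^2-a\Big].
\end{aligned}
$$

Using $w_{12}=m^2-\tau-\omega-\bar\omega$, the square bracket over $\bar D$ and the numerator $\mathcal N_0$ average to

$$
\begin{aligned}
G&=W(3W+2g+2\bar g)-2g\bar g-2\bar C,\\
\mathcal N&=(\omega-\bar\omega)W(3W+2g+2h)+2gh(4\omega+\bar\omega)+2C(2m^2-2\tau-\bar\omega).
\end{aligned} \tag{10}
$$

In the terms without $\tau$ we also average over the direction of $\mathbf k$, using $\langle\psi\,w_{j5}\rangle=\frac83\mathbf k^2\,\mathbf p_1\cdot\mathbf p_j/D$. The four-pion contribution, for any pion mass, is then

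$$
\Delta(s)=\frac{1}{2048\pi^5f^6s}\int da\,db\;\sigma_a\sigma_b\sqrt\lambda\;\langle X_1+X_2+X_3\rangle , \tag{11}
$$

$$
X_1=-\frac{5W\,\mathbf p_1\cdot(\mathbf p_1-\mathbf p_2)}{3D},\qquad X_2=\frac{W(3W+2g)\,\mathbf p_1^2}{3D^2}-\frac{G\,\mathbf p_1\cdot\mathbf p_2}{3D\bar D},\qquad X_3=-\frac{\psi\,\mathcal N}{2s\sigma^2\tau}.
$$

Here $\lambda=(s-a-b)^2-4ab$, and $\sigma_a,\sigma_b$ denote $\sigma$ evaluated at $a,b$. The domain is $a,b\ge4m^2$, $\sqrt a+\sqrt b\le\sqrt s$. The brackets denote a uniform average over $\xi,\eta\in[-1,1]$ and $\chi\in[0,2\pi]$, with

$$
\begin{aligned}
D,\ \bar D&=\tfrac12\big(s+b-a\mp\sigma_a\sqrt\lambda\,\xi\big),\qquad\tau=\tfrac12\big(s-a-b-\sigma\sqrt\lambda\,\eta\big),\qquad W=b-m^2,\\
\omega,\ \bar\omega&=m^2-\frac{a+\tau}2\mp\frac{\sigma_a}4\Big[\xi\big(\sqrt\lambda-\sigma(s+a-b)\eta\big)-2\sigma\sqrt{sa(1-\xi^2)(1-\eta^2)}\cos\chi\Big],\\
\mathbf p_1^2&=\frac{(s-D)^2}{4s}-m^2,\qquad\mathbf p_1\cdot\mathbf p_2=\frac{(s-D)(s-\bar D)}{4s}-\frac a2+m^2 .
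\end{aligned}
$$

These relations follow by boosting $p_1-p_2$ from the rest frame of the pair. All denominators are positive, so $\Delta$ is real and finite. After the $\chi$ average the numerators are polynomials in $\xi$ and $\eta$, while each denominator factor is linear in one of them. The angular integrals are therefore elementary, and only the two pair masses remain.

**Threshold behaviour.** Let $Q=\sqrt s-4m\to0$, and set $m=1$. At threshold $W=g=\bar g=3$, $D=\bar D=8$ and $G=45$, while $C$ and $\bar C$ are $O(Q)$. To first order in $\varepsilon_i=2\mathbf k\cdot\mathbf p_i$,

$$
\omega=-3+\varepsilon_1,\qquad\bar\omega=-3+\varepsilon_2,\qquad\tau=4-\varepsilon_1-\varepsilon_2,\qquad\mathcal N=270-90(\varepsilon_1+\varepsilon_2).
$$

Energy and momentum conservation give the phase-space averages $\langle\mathbf p_1^2\rangle=Q/2$ and $\langle\mathbf p_1\cdot\mathbf p_2\rangle=-Q/6$. The three $X_i$ thus average to $-5Q/12$, $5Q/32$ and $5Q/64$, whose sum is $-35Q/192$. The non-relativistic phase-space volume is $m^{1/2}Q^{7/2}/(6720\sqrt2\,\pi^4)$, so that

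$$
\Delta(s)=-\frac{m^{3/2}\,(\sqrt s-4m)^{9/2}}{36864\sqrt2\,\pi^4f^6}\,\big[1+O(Q/m)\big]. \tag{12}
$$

The exponent is kinematical; the sign and the coefficient are predictions of chiral symmetry.

## 5. The Chiral Limit

For $m=0$ all integrals can be done. Define $x=s/(16\pi^2f^2)$ and measure the invariants in units of $s$. Then $\Delta=2\pi x^3\int d\nu\,(X_1+X_2+X_3)$, where the measure $d\nu$ has total volume $1/12$.

We factorize the phase space as $q\to p_1+P$, followed by $P\to p_2+R$. With $b=\beta D$, the weight is $(1-D)(1-\beta)\,dD\,db$. The variable $-\omega$ is uniform in $(0,1-D)$, and $\bar y=p_2\cdot k_2/P\cdot k_2$ is uniform in $(0,1-\beta)$. Putting $r=2P\cdot k_2=D-\omega$, $y=1-\beta-\bar y$ and $\bar\theta=1-\theta$, we have

$$
D=r\bar\theta,\qquad\omega=-r\theta,\qquad\tau=r(y+\theta\beta),\qquad d\nu=r^2\bar\theta\,dr\,d\theta\,d\beta\,dy, \tag{13}
$$

with $0<r,\theta<1$, $\beta,y>0$ and $\beta+y<1$.

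**The term $X_1$.** Here $|\mathbf p_1|=(1-D)/2$, and $\mathbf p_2$ averages to $-\frac12(1-\beta)\mathbf p_1$. Thus

$$
\int d\nu\,X_1=-\frac5{24}\int_0^1dD\,D(1-D)^3\int_0^1d\beta\,\beta(1-\beta)(3-\beta)=-\frac5{1152}. \tag{14}
$$

**The term $X_2$.** Its first part gives $1/720$ in the same way. For the second, let $\Sigma=D+\bar D=1+b-a$. Then

$$
G=\tfrac23b^2+\tfrac13b(1+4\Sigma)-\tfrac23D\bar D,\qquad\frac{\mathbf p_1\cdot\mathbf p_2}{D\bar D}=\frac14\Big[1-\frac{1+2b-\Sigma}{D\bar D}\Big].
$$

Write $b=z\bar z$ and $\Sigma=z+\bar z$, with $0<\bar z<z<1$. The measure becomes $(z-\bar z)^2dz\,d\bar z$, and $D$ is uniform in $(\bar z,z)$. One finds $\int d\nu\,G=1/60$ and $\int d\nu\,(1+2b-\Sigma)=1/36$. With $\bar z=uz$, the remaining integrals are

$$
R_{jl}\equiv\int d\nu\,\frac{b^j\Sigma^l}{D\bar D}=-\frac2{2j+l+2}\int_0^1du\,u^j(1-u)(1+u)^{l-1}\ln u .
$$

In terms of $\zeta_2=\pi^2/6$,

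$$
R_{10}=\tfrac78-\tfrac{\zeta_2}2,\quad R_{20}=\tfrac{\zeta_2}3-\tfrac{29}{54},\quad R_{30}=\tfrac{239}{576}-\tfrac{\zeta_2}4,\quad R_{11}=\tfrac1{18},\quad R_{12}=\tfrac1{16},\quad R_{21}=\tfrac1{72}.
$$

Consequently,

$$
\int d\nu\,X_2=\frac1{720}-\frac1{12}\Big[\frac1{60}+\frac1{54}-\frac{R_{10}+3R_{11}-4R_{12}+4R_{20}+6R_{21}+4R_{30}}3\Big]=\frac{143}{15552}-\frac{\zeta_2}{216}. \tag{15}
$$

**The term $X_3$.** For $m=0$, Eq. (10) gives $\mathcal N/\tau=\mathcal P+\mathcal Z$, where

$$
\begin{aligned}
\mathcal P&=\omega\big(\tfrac13b-2D\big)+\tfrac23\bar\omega(2b-D)-\tfrac13\big[b^2-bD+\tau(b+D)\big],\\
\mathcal Z&=\frac b\tau\Big[\omega(3b-D)-\tfrac13\bar\omega(2b+4D+\omega)\Big].
\end{aligned}
$$

Both are linear in $\bar\omega=-2p_2\cdot k_1$. Averaging over the azimuth about $k_2$ in the rest frame of $P$ replaces $p_2$ by $\bar yP+\bar\theta(y-\bar y)k_2$, and hence $\bar\omega$ by $-\bar\theta y-\theta\bar y(1-r)$.

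Since $\psi\,d\nu=r[1-r(1+\theta)]\,dr\,d\theta\,d\beta\,dy$, the $r$ integration amounts to the substitutions

$$
r^2\to\frac{1-4\theta}{20},\qquad r\bar\omega\to-\frac Y{60},\qquad Y=5\bar\theta(1-3\theta)\,y+\theta(2-3\theta)\,\bar y .
$$

The polynomial part gives

$$60\int d\nu\,\psi\mathcal P=-\frac{19}{48}+\frac1{36}=-\frac{53}{144},$$

where the second number comes from the $\bar\omega$ term.

For $\mathcal Z$, put $v=\beta\bar\theta$ and write

$$Y=(5-22\theta+18\theta^2)(y+\theta\beta)+\theta\,[2-3\theta-v(7-18\theta)].$$

The first piece cancels the denominator. In the rest, the $y$ integral is a logarithm:

$$
\begin{aligned}
60\int d\nu\,\psi\mathcal Z=\frac{17}{135}+\frac13\int_0^1d\theta\,d\beta\;\ln\frac{1-v}{\theta\beta}\,\Big[&v\,(1-36\bar\theta+86\bar\theta^2-51\bar\theta^3)\\
&+v^2(68-97\bar\theta-61\bar\theta^2+90\bar\theta^3)+v^3(22-58\bar\theta+36\bar\theta^2)\Big].
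\end{aligned}
$$

Expanding $\ln(1-v)$, and denoting harmonic numbers by $H_i$, we have

$$
\int_0^1d\theta\,d\beta\;\bar\theta^{\,i-1}\beta^{j-1}\ln\frac{1-v}{\theta\beta}=\frac1{ij^2}+\frac{H_i-H_j}{j(i-j)}\qquad(i\ne j).
$$

For $i=j$ the integral is $j^{-1}\sum_{k\ge j}k^{-2}$. The three terms in the square bracket integrate to

$$\frac{\zeta_2}2-\frac{19}{24},\qquad \frac{68\zeta_2}3-\frac{893}{24},\qquad \frac{11\zeta_2}2-\frac{3271}{360}.$$

Hence $60\int d\nu\,\psi\mathcal Z=\frac{86}9\zeta_2-\frac{1121}{72}$, and

$$
\int d\nu\,X_3=-\frac12\int d\nu\,\psi(\mathcal P+\mathcal Z)=\frac{17}{128}-\frac{43\,\zeta_2}{540}. \tag{16}
$$

Adding Eqs. (14)–(16),

$$
\boxed{\;\Delta(s)\big|_{m=0}=\pi\Big(\frac{2141}{7776}-\frac{91\pi^2}{3240}\Big)\Big(\frac{s}{16\pi^2f^2}\Big)^3\;} \tag{17}
$$

**The elastic cut.** In units $4\pi f=1$, and with $L_s=\ln(-s/\mu^2)$, the massless two-loop $\pi\pi$ amplitude is [9,11]

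$$
\begin{aligned}
\frac{A(s,t,u)}{16\pi^2}={}&s+c_1s^2+c_2(t^2+u^2)-\tfrac12s^2L_s-\tfrac16(t-u)(tL_t-uL_u)\\
&+c_3s^3+c_4(t^3+u^3)+s^3\big(\tfrac{10}9L_s^2-e_0L_s\big)\\
&+\Big\{t^3\big(e_2L_t-\tfrac5{18}L_t^2\big)-e_1t^2(s-u)L_t+(t\leftrightarrow u)\Big\}.
\end{aligned} \tag{18}
$$

Here $c_1=32\pi^2l_1^r+\frac29$ and $c_2=16\pi^2l_2^r+\frac7{18}$. The $O(p^6)$ constants $c_3,c_4$ are defined by Eq. (18), and

$$
e_0=\tfrac83c_1+4c_2+\tfrac{23}{108},\qquad e_1=\tfrac16(c_2-c_1)-\tfrac1{108},\qquad e_2=\tfrac13c_1+\tfrac43c_2+\tfrac{25}{216}.
$$

The P wave is $T=\frac1{16\pi}\int_0^1dy\,(1-2y)A(t,s,u)$, with $t=-sy$. At one loop it gives $\delta_2=\pi e_1x^2$. At two loops we use $y\leftrightarrow1-y$ in the $u$-channel terms. With $\ell=\ln(s/\mu^2)$ and $L_t=\ell+\ln y$,

$$
\begin{aligned}
\frac{\mathrm{Re}\,T^{(3)}}{\pi x^3}&=-\frac{e_1\ell}3+\int_0^1dy\,(1-2y)\Big\{y^3\Big[c_4-c_3+(e_0+e_2)L_t-\tfrac{25}{18}L_t^2\Big]-e_1y^2(2-y)L_t\Big\}\\
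&=\tfrac5{24}\ell^2-d_1\ell+d_0,
\end{aligned}
$$

where

$$
d_1=\frac{17c_1+33c_2}{40}+\frac{139}{1440},\qquad d_0=\frac{3(c_3-c_4)}{20}+\frac{7(e_0+e_2)}{400}-\frac{37e_1}{3600}+\frac1{960}. \tag{19}
$$

**The form factor.** Each order of $\ln F$ is $x^n$ times a real polynomial in $L\equiv L_s=\ell-i\pi$. Its imaginary part is given by Eq. (6), which fixes the polynomial up to a constant $\hat\alpha_n$. Using $\mathrm{Im}\,L^3=\pi^3-3\pi\ell^2$, we obtain

$$
\boxed{\begin{aligned}
\ln F={}&x\Big(\hat\alpha_1-\frac L6\Big)+x^2\big(\hat\alpha_2-e_1L\big)+x^3\Big(\hat\alpha_3-\frac5{72}L^3+\frac{d_1}2L^2-\kappa L\Big)+O(f^{-8}),\\
\kappa={}&d_0+\frac{2141}{7776}+\frac{2\pi^2}{45}.
\end{aligned}} \tag{20}
$$

The coefficient of $\pi^2$ in $\kappa$ is the sum $\frac5{72}+\frac1{324}-\frac{91}{3240}$. These terms come from $L^3$, from $\frac23\delta_1^3$ and from $\Delta$, respectively.

**Two checks.** The leading logarithms of Eq. (20) are

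$$F=1-\tfrac16xL+\tfrac1{72}(xL)^2-\tfrac{91}{1296}(xL)^3,$$

in agreement with Eq. (22) of Ref. [6] at $N=3$.

The second check, which is not needed for the derivation, tests the $\pi^2$ term of the four-pion cut. In $4-2\epsilon$ dimensions, the two-loop graphs reduce to a squared bubble and a triangle with a bubble insertion. Their $\Gamma$ functions carry factors $1-\zeta_2\epsilon^2$ and $1+\zeta_2\epsilon^2$, while the counterterm graphs carry $1-\zeta_2\epsilon^2/2$.

In minimal subtraction, a crossed-channel term $-\gamma\ell$ in a one-loop partial wave $T/\pi$ therefore leaves a constant $\zeta_2\gamma$ in $F$. In the amplitude it leaves twice this constant, times the tree partial wave. For $I=0,1,2$ the coefficients are $\gamma=\frac7{18},-\frac1{36},\frac{11}{36}$, so $c_3-c_4$ contains a term $\zeta_2$. Similarly, $\hat\alpha_3$ contains $\zeta_2(d_1-e_1/3)$.

If the three-loop anomalous dimension is free of $\pi^2$, as expected, scale independence requires the $\pi^2$ part of $\kappa$ to equal $-\zeta_2\,\partial d_1/\partial\ln\mu^2=5\pi^2/72$. Equations (19) and (20) give $\pi^2\big(\frac1{40}+\frac2{45}\big)=5\pi^2/72$, as required.

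## 6. The Rho Resonance

The phase obtained in Ref. [2] satisfies $\tan\phi=M_\rho\Gamma_\rho(s)/(M_\rho^2-s)$, with

$$
\Gamma_\rho(s)=\frac{M_\rho s}{96\pi f^2}\Big[\sigma^3+\tfrac12\big(1-4m_K^2/s\big)^{3/2}\,\theta(s-4m_K^2)\Big].
$$

Below the $K\bar K$ threshold this tangent expands as $\delta_1(1+s/M_\rho^2+s^2/M_\rho^4+\cdots)$. We count $M_\rho$ as of order $4\pi f$. Comparison with $\tan\phi_\chi$ shows that the terms missing through three loops are

$$
B(s)=\delta_2+\delta_3+\tfrac13\delta_1^3+\Delta-\Big(\frac s{M_\rho^2}+\frac{s^2}{M_\rho^4}\Big)\delta_1 .
$$

We add them with a factor which switches them off at high energy, where the chiral series has no meaning:

$$
\boxed{\begin{aligned}
F(s)&=\exp\Big\{\sum_{k=1}^3\alpha_ks^k+\frac{s^4}\pi\int_{4m^2}^\infty\frac{dz}{z^4}\,\frac{\phi(z)}{z-s-i\epsilon}\Big\},\\
\tan\phi(s)&=\frac{M_\rho\Gamma_\rho(s)}{M_\rho^2-s}+e^{-s^2/M_\rho^4}\,B(s).
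\end{aligned}} \tag{21}
$$

The phase is taken to be continuous, with $\phi(4m^2)=0$. This expression has four properties.

1. **It is analytic and has no zeros in the cut plane.** This holds because $\phi$ is real and bounded. The formula of Ref. [2] is not analytic, since it treats the real and imaginary parts of the loop function differently.

2. **It agrees with ChPT through three loops.** Since $B=O(s^2)$ and the damping factor is $1+O(s^2)$, the difference $\phi-\phi_\chi$ is $O(z^4)$ for $z<M_\rho^2/2$. Above that point it grows at most as $z^3$. Both estimates hold up to logarithms. The exponents in Eqs. (7) and (21) therefore differ by $s^4$ times logarithms, which is of four-loop order.

3. **It preserves the mass and width of the resonance.** We have $\cot\phi=(M_\rho^2-s)/[M_\rho\Gamma_\rho+O(M_\rho^2-s)]$. The phase thus crosses $\pi/2$ at $s=M_\rho^2$, with the same slope as in Ref. [2].

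4. **It can be used without any form-factor input.** Choose $\alpha_k=\pi^{-1}\int dz\,\phi(z)/z^{k+1}$, which leaves a once-subtracted integral. Then $F$ vanishes at infinity, because $\phi(\infty)>0$. For $N_C\to\infty$, both $\Gamma_\rho$ and $B$ vanish, so $\phi\to\pi\theta(s-M_\rho^2)$. By dominated convergence, $F\to M_\rho^2/(M_\rho^2-s)$.

The damping factor is a convention. Any smooth, rapidly decreasing function equal to $1+O(s^2)$ gives the same four properties. The choice affects the terms beyond three loops and the sum-rule values of the $\alpha_k$, which remain model dependent.

## 7. Numerical Results

The following numbers come from direct substitution in the closed formulae.

In the chiral limit, $\Delta=-5.87\times10^{-3}\,x^3$. This is $-5.3\times10^{-4}$ rad at $\sqrt s=775$ MeV, and $-2.4\times10^{-3}$ rad at 1 GeV.

For $m=139.6$ MeV, Eq. (12) reads $\Delta\simeq-1.7\times10^{-2}\,(Q/\text{GeV})^{9/2}$. Extrapolated to the $\rho$ mass it gives about $-2\times10^{-5}$ rad. This is only an order of magnitude, because $Q/m$ is not small there.

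In both limits the phase of the form factor lies below the $\pi\pi$ phase shift. The unitarity bound of Ref. [12] restricts only the modulus of this difference. Resonant channels such as $\omega\pi$ enter at higher chiral orders, and may well dominate $\Delta$ near 1 GeV.

The elastic three-loop terms are not generated by exponentiating the one-loop result. Exponentiation gives $1/1296$ for the coefficient of $(-xL)^3$, whereas the correct value is $91/1296$.

## 8. Summary

Equations (6), (7) and (11) give the pion form factor at three loops for arbitrary pion mass. The leading correction to Watson's theorem is given in closed form by Eqs. (12) and (17). Equation (20) contains all three-loop logarithms in the chiral limit. Equation (21) combines these results with the $\rho$ resonance in an analytic expression.

The method extends the two-loop dispersive calculation of Gasser and Meißner [4], and the resonance term is that of Guerrero and Pich [2]. The use of a resonance phase in a subtracted Omnès integral is due to Refs. [3,13]. Present-day analyses describe the inelastic channels with parameters fitted to data [14].

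Within ChPT, the leading logarithms were known [5,6], and the four-pion cut was studied in Ref. [7] to extract a term in $m^2\ln m^2$. Subleading logarithms of the massless $\pi\pi$ amplitude have recently been obtained from two-particle cuts [15]. Complete three-loop results exist for $m_\pi$, $f_\pi$ and the current two-point functions [16], but the latter involve $F(s)$ only to two loops. To our knowledge, $\Delta$ and the full momentum dependence of $F(s)$ at three loops had not been calculated.

We have not computed the quark-mass dependence of the $\alpha_k$, and for $m\neq0$ the result is left as explicit integrals. We have also not compared Eq. (21) with data: the improvement established here is in chiral order and analyticity. The reduction of Section 4 should apply equally to the scalar form factor.

## References

[1] S. Weinberg, Physica A 96 (1979) 327; J. Gasser and H. Leutwyler, Ann. Phys. 158 (1984) 142.

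[2] F. Guerrero and A. Pich, Phys. Lett. B 412 (1997) 382, hep-ph/9707347.

[3] F. Guerrero, hep-ph/9801305.

[4] J. Gasser and U.-G. Meißner, Nucl. Phys. B 357 (1991) 90; G. Colangelo, M. Finkemeier and R. Urech, Phys. Rev. D 54 (1996) 4403; J. Bijnens, G. Colangelo and P. Talavera, JHEP 05 (1998) 014.

[5] N. Kivel, M. V. Polyakov and A. Vladimirov, JETP Lett. 89 (2009) 529, arXiv:0904.3008.

[6] J. Bijnens, K. Kampf and S. Lanz, arXiv:1201.2608.

[7] G. Colangelo, M. Procura, L. Rothen, R. Stucki and J. Tarrús Castellà, arXiv:1208.0498.

[8] H. Osborn, Lett. Nuovo Cim. 2 (1969) 717; R. Fischer, J. Wess and F. Wagner, Z. Phys. C 3 (1980) 313; G. Ecker and R. Unterdorfer, Eur. Phys. J. C 24 (2002) 535.

[9] M. Knecht, B. Moussallam, J. Stern and N. H. Fuchs, Nucl. Phys. B 457 (1995) 513; J. Bijnens, G. Colangelo, G. Ecker, J. Gasser and M. E. Sainio, Nucl. Phys. B 508 (1997) 263.

[10] R. Omnès, Nuovo Cim. 8 (1958) 316.

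[11] A. L. Guerrieri, J. Penedones and P. Vieira, arXiv:2011.02802, Appendices A and B.

[12] S. Eidelman and L. Łukaszuk, Phys. Lett. B 582 (2004) 27.

[13] A. Pich and J. Portolés, Phys. Rev. D 63 (2001) 093005; D. Gómez Dumm and P. Roig, Eur. Phys. J. C 73 (2013) 2528; S. Gonzàlez-Solís and P. Roig, arXiv:1902.02273.

[14] G. Colangelo, M. Hoferichter and P. Stoffer, JHEP 02 (2019) 006; G. Chanturia et al., arXiv:2612.23140.

[15] *On-shell Reorganization of Scalar EFT Renormalization*, arXiv:2612.27340.

[16] J. Bijnens and N. Hermansson Truedsson, JHEP 11 (2017) 181; L. Lellouch, A. Lupo, M. Sjö, K. Szabo and P. Vanhove, JHEP 02 (2026) 154; J. Bijnens, arXiv:2612.16333.
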